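\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Elevated rank without the parity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An elliptic curve over $K(T)$, with $K$ a global field, has elevated rank if
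all but finitely many of its $K$-rational fibers have rank larger than the
generic rank. Conrad, Conrad, and Helfgott found non-isotrivial curves over
$\kappa(u)(T)$, for $\kappa$ finite of odd characteristic, that have elevated
rank if the parity conjecture holds.

For every finite field $\kappa$ of characteristic $2$, $3$, or $5$, we give an
explicit non-isotrivial example that depends on no conjecture, and we determine
all of its fibral ranks. The generic rank is $0$, while every
$\kappa(u)$-rational fiber has rank exactly $1$ and finite Tate--Shafarevich
group. The main step is to compute the height of a formal Brauer group attached
to each fiber.
\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $K$ and an elliptic curve $\EE_\eta$ over $K(T)$. Write
$\EE\to\PP^1_K$ for its minimal regular model and $\EE_t$ for the fiber over
$t\in\PP^1(K)$. Silverman \cite[Thm.~C]{sil83} showed that, with finitely many
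exceptions in $t$,
\begin{equation}\label{ineq}
\rank \EE_\eta(K(T))\le \rank \EE_t(K).
\end{equation}
Following Conrad, Conrad, and Helfgott \cite{cch}, we say that $\EE_\eta$ has
\emph{elevated rank} when strict inequality holds in \eqref{ineq} outside a
finite set of $t$. We call $\EE_\eta$ \emph{isotrivial} when
$j(\EE_\eta)\in K$.

Candidates for elevated rank have come from root numbers. One arranges that the
global root number $W(\EE_t)$ disagrees with the parity of the generic rank, and
then appeals to the parity conjecture $(-1)^{\rank E(K)}=W(E)$. Over $\QQ$ this
was done by Cassels and Schinzel \cite{cs} and by Rohrlich \cite{roh1}. Their
families are isotrivial, and standard conjectures imply that every example over
$\QQ$ must be isotrivial \cite[App.~A]{cch}.

Function fields behave differently. Let $F=\kappa(u)$, where $\kappa$ is a
finite field of characteristic $p$. For odd $p$, \cite[Thm.~1.1]{cch} exhibits
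non-isotrivial curves over $F(T)$ of rank $1$ whose rational fibers all have
root number $1$. To conclude that these curves have elevated rank one needs the
parity conjecture over $F$. That conjecture would follow from the finiteness of
Tate--Shafarevich groups. A proof of such finiteness over number fields has
recently been announced by OpenAI (see \cite[\S1]{geh}), but to our knowledge
both statements remain open over $F$, and no non-isotrivial family has been
proved to have elevated rank.

We construct such a family when $p\le5$. Begin with the following elliptic curve
$A$ over $\FF_p(S)$:
\begin{equation}\label{base}
\begin{aligned}
p=2:&\quad y^2+(S^2+S+1)xy+(S^3+S^2)y=x^3+(S^3+S^2)x^2,\\
p=3:&\quad y^2=x^3+Sx^2+S(S+1)^2x,\\
p=5:&\quad (S-1)y^2=x^3-3Sx+S(S+1).
\end{aligned}
\end{equation}
(The first is the universal curve with a point of order $7$.) Let
$F'=F(\theta)$, where $\theta^2=u-1$ if $p$ is odd and $\theta^2+\theta=u+1$ if
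$p=2$. Let $E_S$ be the elliptic curve over $F(S)$ obtained by twisting $A$ by
$F'/F$. Put $w(T)=(T^p+r)^p+u$, and define $r$ and $s(T)$ by
\begin{equation}\label{sdef}
\begin{aligned}
p=2:&\quad r=u+\frac1{u^2+u+1},& s(T)&=\frac{u\,w(T)^2+1}{w(T)^2+u+1},\\
p=3,5:&\quad r=\frac1{u(u-1)},& s(T)&=u\Bigl(1+\frac1{w(T)}\Bigr)^p.
\end{aligned}
\end{equation}
Our family is the result of substituting $s(T)$ for $S$:
\begin{equation}\label{family}
\EE_\eta=E_{s(T)}.
\end{equation}

\begin{theorem}\label{main}
Let $\kappa$ be any finite field of characteristic $2$, $3$, or $5$, and let
$F=\kappa(u)$. The curve $\EE_\eta$ in \eqref{family} is non-isotrivial, and
$\EE_\eta(F(T))$ has rank $0$. For every $t\in\PP^1(F)$, the fiber $\EE_t$ is an
elliptic curve with analytic rank $1$ and finite Tate--Shafarevich group, and
\[
\rank\EE_t(F)=1.
\]
In particular, $\EE_\eta$ has elevated rank.
\end{theorem}

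Besides removing the parity conjecture, the theorem gives the exact rank of every
fiber. For the family of \cite{cch}, even the full Birch and Swinnerton-Dyer
conjecture is not known to do this; see \cite[Remark~1.2]{cch}. The upper bound
also yields a family at the opposite extreme.

\begin{corollary}\label{nojump}
Let $\EE'_\eta$ be the twist of $\EE_\eta$ by the quadratic extension of
$\kappa$. Then $\EE'_t(F)$ is finite for every $t\in\PP^1(F)$, and the
$F$-rational points of the non-isotrivial elliptic surface $\EE'$ are not
Zariski dense.
\end{corollary}

Over $\QQ$ it is already difficult to find infinitely many fibers of a
non-isotrivial family at which the rank does not jump; see Caro--Pasten
\cite{cp} and Zywina \cite{zyw}.

\begin{remark}
The family is defined over $\FF_p(u)(T)$. Letting $\kappa$ vary, we see that
$\EE_t(\overline\kappa(u))$ has rank $1$ for every
$t\in\PP^1(\overline\kappa(u))$.
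\end{remark}

\begin{remark}
One would like an unconditional example in every characteristic. We have not
found one for $p\ge7$, and we prove nothing new about the particular curves of
\cite{cch}. Remark~\ref{limit} indicates where the size of $p$ matters.
\end{remark}

The proof of Theorem~\ref{main} has four steps.

\underline{Step 1}: We find the reduction types and the conductor of $\EE_t$.
These can be described uniformly in $t$ because $t^p+u$ always has simple zeros
and a pole at $\infty$. This device is taken from \cite[\S3]{cch}.

\underline{Step 2}: We show that $W(\EE_t)=-1$ for all $t$. As in \cite{cch},
the places of multiplicative reduction are handled by evaluating the M\"obius
function without factoring.

\underline{Step 3}: We show that the $L$-function of $\EE_t$, whose degree is
unbounded as $t$ varies, has only one inverse root with the same $p$-adic
valuation as $\#\kappa$. For this we view $\EE_t$ as a surface over $\kappa$ and
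compute the height of its formal Brauer group.

\underline{Step 4}: By Steps 2 and 3 the analytic rank is exactly $1$, so Qiu's
Gross--Zagier formula \cite{qiu} supplies a point of infinite order. The generic
rank is found by a short argument with twists.

Step 3 is the new part of the argument, and it has several antecedents. Bounding
the Picard number by means of the height goes back to Artin and Mazur
\cite{artin,am}. Matsumoto \cite{mat} related the height of a K3 surface to its
non-taut rational double points, which occur only in characteristics $2$, $3$,
and $5$. Ulmer \cite[Thm.~6.2]{ulm07} used $p$-descent, for $p\le11$, to find
curves over $\FF_p(u)$ with non-constant $j$-invariant that have rank $0$ over
$\overline\FF_p(u^{1/m})$ for all $m$ prime to $p$.

Steps 1 and 2 occupy \S\ref{redsec} and \S\ref{rootsec}, Step 3 occupies
\S\ref{brsec}--\S\ref{htsec}, and Step 4 is in \S\ref{ranksec}.

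Throughout, $p\in\{2,3,5\}$, $q=\#\kappa$, and $k$ is an algebraic closure of
$\kappa$. A prime on an element of $k(u)$ denotes $d/du$, and $\deg0=-\infty$.

\section{Reduction types}\label{redsec}

Fix $t\in\PP^1(F)$ and write $s=s(t)$. The next lemma contains all that we shall
use about $s$.

\begin{lemma}\label{shape}
We can write $s=P/Q$, where $P,Q\in\kappa[u]$ are coprime and monic of degrees
$pn+1$ and $pn$ for some $n\ge0$, and have the following form.
\begin{enumerate}
\item If $p$ is odd, then $P=ug^p$ and $Q=h^p$. Here $g$ and $h$ are monic of
degree $n$, $u(u-1)gh$ is squarefree, and $g(1)=h(1)$. Both $P+Q$ and $P-Q$ are
squarefree.
\item If $p=2$, then $P=ug^2+h^2$ and $Q=g^2+(u+1)h^2$. Here $g$ is monic of
degree $n$ and $\deg h\le n-2$. With $G=g^2+gh+h^2$, the polynomial
$(u^2+u+1)G$ is squarefree, and
\begin{equation}\label{ident}
P^2+PQ+Q^2=(u^2+u+1)G^2,\qquad P'Q+PQ'=G^2.
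\end{equation}
The polynomial $Q$ is squarefree, and so is $P+cQ$ for $c\in k$ with
$c^2+c+1\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=\infty$ we have $s=u$. We then take $(g,h)=(1,1)$ if $p$ is odd and
$(g,h)=(1,0)$ if $p=2$.

Now let $t\in F$ and $w=w(t)$. A $p$th power cannot cancel a simple pole, so
$t^p+r$ has a pole wherever $r$ does. Hence $w$ has a pole at each finite pole of
$r$. For the same reason $w$ has a pole at $\infty$, and its order is at least
$2$ when $p=2$. Since $w'=1$, the zeros of $w-c$ are simple for every $c\in k$.

For odd $p$, let $h$ and $g$ be the monic numerators of $w$ and $w+1$. Then
$g/h=1+1/w$ has simple zeros and poles, and it takes the value $1$ at $0$, $1$,
and $\infty$. This gives the assertions about $g$ and $h$. The derivative of
$P\pm Q$ is $g^p$, which is prime to $P\pm Q$.

For $p=2$, write $w=g/h$ in lowest terms with $g$ monic. The roots of $G$ are the
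zeros of $w^2+w+1$, so they are simple and are not roots of $u^2+u+1$. If
$\omega^2+\omega+1=0$, then
\[
P+\omega Q=(u+\omega)(g+\omega^2h)^2.
\]
The right sides for the two values of $\omega$ are coprime, so $P$ and $Q$ are
coprime. Their product gives the first identity in \eqref{ident}, and the second
follows from $P'=g^2$ and $Q'=h^2$. By \eqref{ident}, a multiple root of $Q$ or
of $P+cQ$ is a root of $G$, and hence of $P^2+PQ+Q^2$. Coprimality now gives the
last assertion.
\end{proof}

In particular $s\notin\kappa$, so $\EE_t=E_s$ is an elliptic curve over $F$ with
non-constant $j$-invariant. Let $\Sigma\subset k$ be the set of roots of $gh$ if
$p$ is odd, and the set of roots of $G$ if $p=2$. In both cases
\[
\#\Sigma=2n.
\]
For odd $p$, put $M=(P-Q)/(u-1)$. This is a monic polynomial of degree $pn$, and
\begin{equation}\label{atone}
M(1)=P(1)=Q(1)=g(1)^p\ne0.
\end{equation}

Clearing denominators gives the following equations for $\EE_t$ when $p=3$ and
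$p=5$, respectively:
\begin{align}
y^2&=x^3+(u-1)PQ\,x^2+(u-1)^2PQ(P+Q)^2x,\label{m3}\\
y^2&=x^3-3PQM^2x+PQ(P+Q)M^3.\label{m5}
\end{align}
When $p=2$ we get
\begin{equation}\label{m2}
y^2+a_1xy+a_3y=x^3+bx^2+(u+1)(a_1x+a_3)^2,
\end{equation}
where $a_1=P^2+PQ+Q^2$, $b=P^2(P+Q)Q$, and $a_3=bQ^2$.

Call a Weierstrass equation with coefficients $a_i\in\kappa[u]$ \emph{minimal of
degree $d$} if it is minimal at all finite places and the equation with
coefficients $a_i/u^{id}$ is integral and minimal at $\infty$.

\begin{theorem}\label{red}
The equations \eqref{m3}--\eqref{m2} are minimal of degree $d$, and the conductor
of $\EE_t$ has degree $N$, where
\[
(d,N)=
\begin{cases}
(4n+3,\ 12n+9)&\text{if }p=2,\\
(3n+2,\ 10n+7)&\text{if }p=3,\\
(5n+1,\ 14n+5)&\text{if }p=5.
\end{cases}
\]
In every case,
\begin{equation}\label{count}
N-4=2(d-1+\#\Sigma)+1.
\end{equation}
For odd $p$, the bad places are those in Table~\ref{redtable}. For $p=2$, they are
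$\infty$ and the prime factors of the squarefree polynomial
\[
D=PQ(P+Q)(P^3+PQ^2+Q^3).
\]
At each of these places, $\EE_t$ is the twist by $F'/F$ of a curve with split
multiplicative reduction.
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|ccl|ccl|}\hline
&\multicolumn{3}{c|}{$p=3$}&\multicolumn{3}{c|}{$p=5$}\\
Place $v$&$v(\Delta)$&$v(c_4)$&Type&$v(\Delta)$&$v(c_4)$&Type\\\hline
$u$&3&2&pot.\ good&2&1&pot.\ good\\
$v\mid gh$&9&6&pot.\ good&10&5&pot.\ good\\
$\infty$&9&4&pot.\ good&8&3&pot.\ good\\
$u-1$&8&2&pot.\ mult.&2&0&mult.\\
$v\mid M$&2&0&mult.&8&2&pot.\ mult.\\
$v\mid P+Q$&4&0&mult.&0&0&good\\\hline
\end{tabular}
\medskip
\caption{Reduction of $\EE_t$ for odd $p$. Types marked ``pot.''\ are additive.}
\label{redtable}
\end{center}
\end{table}

\begin{proof}
Up to non-zero constants, we have
\[
\begin{aligned}
p=3:&\quad\Delta=(u-1)^8P^3Q^3(P+Q)^4M^2,& c_4&=(u-1)^2P^2Q^2,\\
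p=5:&\quad\Delta=(u-1)^2P^2Q^2M^8,& c_4&=PQM^2.
\end{aligned}
\]
Moreover $\deg a_i\le id$ for the stated $d$. Lemma~\ref{shape} now gives
Table~\ref{redtable}, in which the entries at $\infty$ are $12d-\deg\Delta$ and
$4d-\deg c_4$. Since $v(\Delta)<12$ everywhere, the equations are minimal.

The ramification is tame. This is automatic for $p=5$. For $p=3$ it holds because
the rational point $(0,0)$ of order $2$ makes the image of the $2$-adic
representation a pro-$2$ group. Each additive place therefore has conductor
exponent $2$. Thus $N=2(2n+3)+(6n+1)$ for $p=3$, and $N=2(7n+2)+1$ for $p=5$.

Let $p=2$. The equation for $A$ has $\Delta=S^7(S+1)^7(S^3+S+1)$ and
$c_4=(S^2+S+1)^4$. After rescaling by $S^2$ at infinity, we see that $A$ has
multiplicative reduction at the six points of
\begin{equation}\label{cusps}
\mathscr C=\{0,1,\infty\}\cup\{c\in k:c^3=c+1\}
\end{equation}
and good reduction elsewhere. At $0$, $1$, and $\infty$ the tangent cone at the
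node is $y(y+x)$. If $c^3=c+1$, the three non-zero Weierstrass coefficients of $A$
all reduce to $c^5$. The node then has $x=1$, and its tangent cone is
$y^2+c^5xy+c^4x^2$. This splits over $\FF_8$, since $c^4/c^{10}=c$ has trace $0$.
So the reduction of $A$ is split at all points of $\mathscr C$.

The places of $F$ lying over $\mathscr C$ under $s$ are $\infty$ and the prime
factors of $D$. By Lemma~\ref{shape}, $D$ is squarefree of degree $12n+5$. The
extension $F'/F$ is unramified at finite places and has conductor exponent $2$ at
$\infty$. Hence $\EE_t$ has conductor exponent $1$ at the factors of $D$ and $4$
at $\infty$, and $N=12n+9$.

At each finite place, either $\Delta$ or $c_4$ is a unit for \eqref{m2}, so the
equation is minimal there. At $\infty$ we have $\deg a_i\le i(4n+3)$, and the
rescaled equation has $v(c_4)=4$. If it were not minimal, a minimal equation
would have $c_4$ a unit, contrary to the reduction being additive.
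\end{proof}

\section{Root numbers}\label{rootsec}

We use the following local formulas, due to Rohrlich \cite{roh1,roh2}. For (R3)
over function fields, including characteristic $3$, see \cite[Thm.~3.1]{cch}.
When $p$ is odd, $\chi$ and $\chi_v$ denote the quadratic characters of $\kappa$
and of the residue field at $v$.
\begin{itemize}
\item[(R1)] At a place of good or non-split multiplicative reduction, $W_v=1$. At
a place of split multiplicative reduction, $W_v=-1$.
\item[(R2)] For the twist of a Tate curve by a ramified quadratic character
$\psi$ of $F_v^\times$, we have $W_v=\psi(-1)$. This is $\chi_v(-1)$ for odd $p$,
and it is $1$ for $p=2$.
\item[(R3)] Suppose $p$ is odd and the reduction is potentially good. If $p=3$,
suppose also that there is a rational point of order $2$. Then $W_v$ is
$\chi_v(-3)$, $\chi_v(-2)$, or $\chi_v(-1)$ when $12/\gcd(v(\Delta),12)$ is $3$,
$4$, or $6$, respectively.
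\end{itemize}

Let $\mu$ be the M\"obius function of $\kappa[u]$.

\begin{lemma}\label{mob}
If $p=3$, then $\mu(P+Q)\mu(M)=-\chi(-1)^n$. If $p=2$, then $\mu(D)=-1$.
\end{lemma}

\begin{proof}
In odd characteristic, $\mu(f)=(-1)^{\deg f}\chi(\disc f)$ for monic squarefree
$f$ \cite[Cor.~1]{swan}. For $p=3$, both $P+Q$ and $P-Q$ have degree $3n+1$ and
derivative $g^3$. Up to a sign that depends only on $n$, we therefore have
\[
\disc(P\pm Q)=\prod_{g(\alpha)=0}\bigl(\pm Q(\alpha)\bigr)^3.
\]
Thus $\mu(P+Q)\mu(P-Q)=\chi(-1)^n$. Since $\mu(M)=-\mu(P-Q)$, the first assertion
follows.

For $p=2$, view $s$ as a map of degree $2n+1$ from the $u$-line to the $S$-line.
It has a simple pole at $\infty$. By \eqref{ident}, it is separable and is
ramified exactly at the points of $\Sigma$. These lie over the roots of
$S^2+S+1$, and each has ramification index $2$ and different exponent $2$.

Let $\delta$ be the sign of the action of the absolute Galois group of
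$\kappa(S)$ on the sheets of this cover. On inertia at a root of $S^2+S+1$, it is
a product of quadratic characters of conductor exponent $2$. Elsewhere it is
unramified. Hence $\delta$ is the Artin--Schreier character of a function
\[
\rho(S)=\beta+\frac{\beta_0+\beta_1S}{S^2+S+1},\qquad
\beta,\beta_0,\beta_1\in\kappa.
\]
We have $\rho(0)+\rho(1)+\rho(\infty)=\beta+\beta_1$. If $c^3=c+1$, then
$1/(c^2+c+1)=c^2$, so the sum of $\rho(c)$ over these three $c$ is also
$\beta+\beta_1$. Thus $\sum_{c\in\mathscr C}\rho(c)=0$. It follows that
$\prod_z\delta(\mathrm{Frob}_z)=1$, where $z$ runs over the closed points of
$\PP^1_\kappa$ that make up $\mathscr C$.

If $\nu_z$ places of $F$ lie over $z$, then
$(-1)^{\nu_z}=-\delta(\mathrm{Frob}_z)$, because the number of sheets is odd.
There are four or six points $z$, so $\sum_z\nu_z$ is even. This sum counts
$\infty$ and the prime factors of $D$, and hence $\mu(D)=-1$.
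\end{proof}

\begin{theorem}\label{root}
For every $t\in\PP^1(F)$ we have $W(\EE_t)=-1$.
\end{theorem}

\begin{proof}
For odd $p$, let $c$ be the common value in \eqref{atone}.

Suppose $p=5$. Since $-1$ is a square, every finite additive place contributes
$1$. The place $\infty$ contributes $\chi(-3)$. At $u=1$, equation \eqref{m5}
reduces to $y^2=(x-c^2)^2(x+2c^2)$, so this place contributes $-\chi(3)$. The
product is $-\chi(-9)=-1$.

Suppose $p=3$. The places in the first three rows of Table~\ref{redtable}
contribute $\chi_v(-2)=1$, and $u-1$ contributes $\chi(-1)$. Write $a_2=(u-1)PQ$.
At $v\mid P+Q$ the reduction is $y^2=x^2(x+a_2)$, with $a_2\equiv(1-u)Q^2$. At
$v\mid M$ it is $y^2=x(x-a_2)^2$, with $a_2\equiv(u-1)Q^2$. In both cases
$W_v=-\chi_v(a_2)$. Taking norms to $\kappa$ gives
\[
\prod_{v\mid P+Q}\chi_v(1-u)=\chi(2c),\qquad
\prod_{v\mid M}\chi_v(u-1)=\chi((-1)^nc).
\]
By Lemma~\ref{mob},
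\[
W(\EE_t)=\chi(-1)\,\mu(P+Q)\mu(M)\,\chi(2c)\chi((-1)^nc)=-\chi(-2)=-1.
\]

Suppose $p=2$. The place $\infty$ contributes $1$. A place $v\mid D$ has split
reduction exactly when it splits in $F'$. Therefore
\[
W(\EE_t)=\mu(D)\,(-1)^{\Tr_{\kappa/\FF_2}(\sigma)},\qquad
\sigma=\sum_{D(\alpha)=0}(\alpha+1).
\]
Now $D=Q\prod_c(P+cQ)$, where $c$ runs over the five finite points of
$\mathscr C$. As $\deg h\le n-2$, the second-highest coefficients of $P$ and $Q$
vanish. So the roots of $Q$ have sum $0$, and those of $P+cQ$ have sum $c$. The
five values of $c$ have sum $1$ and $\deg D$ is odd, so $\sigma=0$.
Lemma~\ref{mob} gives $W(\EE_t)=-1$.
\end{proof}

\section{Fibral rank bound I. The formal Brauer group}\label{brsec}

In this section, $E$ is any elliptic curve over $F$ with $j(E)\notin\kappa$,
given by a minimal equation of degree $d$. Let $N$ be the degree of its conductor
and let $X\to\PP^1_k$ be its minimal regular model over $k$.

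We recall some facts from \cite[Lectures~1 and~3]{ulm11}. The $L$-function of $E$
is a polynomial
\[
L(E,Z)=\prod_{i=1}^{N-4}(1-\alpha_iZ),
\]
and $\alpha\mapsto q^2/\alpha$ permutes its inverse roots. The analytic rank of
$E$ is the number of $\alpha_i$ equal to $q$, and it is an upper bound for
$\rank E(F)$. It is odd exactly when $W(E)=-1$ \cite[\S9]{del}. The eigenvalues
of Frobenius on $H^2(X,\QQ_\ell)$ are the $\alpha_i$, together with some numbers
of the form $q\zeta$ with $\zeta$ a root of unity.

Fix a $p$-adic valuation of $\overline\QQ$ that takes the value $1$ at $q$, and
call its value at $\alpha$ the \emph{slope} of $\alpha$. Only inverse roots of
slope $1$ can contribute to the analytic rank.

The formal Brauer group $\Phi$ of $X$ assigns to an Artin local $k$-algebra
$R=k\oplus\mm$ the group
\[
\Phi(R)=H^2(X,1+\OO_X\otimes_k\mm).
\]
Since $H^1(X,\OO_X)=0$, it is a smooth formal group of dimension
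$h^2(X,\OO_X)=d-1$ \cite[Ch.~II]{am}. It has \emph{height} $H<\infty$ if the
kernel of multiplication by $p$ is finite of order $p^H$.

\begin{lemma}\label{slopes}
If $\Phi$ has finite height $H$, then exactly $N-4-2H$ of the $\alpha_i$ have
slope $1$.
\end{lemma}

\begin{proof}
The Cartier module of $\Phi$ is $H^2(X,W\OO_X)$ \cite[II.4.3]{am}, so this module
has rank $H$ over $W(k)$. After inverting $p$, it is the part of
$H^2_{\mathrm{cris}}(X)$ with slopes less than $1$ \cite[II.3.5]{ill}. Frobenius
has the same eigenvalues on crystalline and $\ell$-adic cohomology \cite{km}.
Hence exactly $H$ of the $\alpha_i$ have slope less than $1$. By the symmetry
$\alpha\mapsto q^2/\alpha$, exactly $H$ have slope greater than $1$.
\end{proof}

To compute the height we express $\Phi$ through the formal group $\widehat E$ of
the Weierstrass equation, with parameter $z=-x/y$; compare \cite[\S2]{artin}. Let
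$Y\to\PP^1_k$ be the minimal Weierstrass model. It has rational singularities,
and $1+\OO\otimes\mm$ is a successive extension of copies of $\OO$. So we may
replace $X$ by $Y$ in the definition of $\Phi$. The group scheme
$\Pic^0_{Y/\PP^1}$ is the smooth locus of $Y\to\PP^1$, and the Leray spectral
sequence gives
\[
\Phi(R)=H^1(\PP^1_k,\mathscr F_R),\qquad
\mathscr F_R(U)=\ker\bigl(\Pic^0_{Y/\PP^1}(U_R)\to\Pic^0_{Y/\PP^1}(U)\bigr).
\]

For $v\in k$, let $\OO_v\subset k(u)$ be the local ring at $v$ and put
$\pi_v=u-v$. The stalk of $\mathscr F_R$ at $v$ is $\widehat E(\OO_v\otimes\mm)$,
and its generic stalk is $\widehat E(k(u)\otimes\mm)$. Taking the cohomology
class of a principal part at $v$ gives homomorphisms
\[
\partial_v:\widehat E(k(u)\otimes\mm)/\widehat E(\OO_v\otimes\mm)
\longrightarrow\Phi(R),
\]
functorial in $R$.

The tangent space of $\Phi$ is $H^1(\PP^1,\OO(-d))$. By Serre duality, it is dual
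to the space $V$ of polynomials in $k[u]$ of degree at most $d-2$. On tangent
spaces, $\partial_v$ sends $\xi\in k(u)$ to the functional
\[
[\xi]_v:f\longmapsto\Res_v(\xi f\,du)\qquad(f\in V).
\]
By passage to the limit, $\partial_v$ sends a series in $\eps k(u)[[\eps]]$ to a
formal curve in $\Phi$. In any coordinates on $\Phi$,
\begin{equation}\label{lead}
\partial_v\bigl(\xi\eps^e+O(\eps^{e+1})\bigr)=[\xi]_v\,\eps^e+O(\eps^{e+1}).
\end{equation}
This follows from functoriality for the map from the dual numbers to
$k[\eps]/(\eps^{e+1})$ that sends the generator to $\eps^e$.

Write multiplication by $p$ on $\widehat E$ as
\[
[p](z)=\sum_{i\ge1}m_iz^i.
\]
Here $m_i$ is a universal polynomial of weight $i-1$ in the Weierstrass
coefficients, where $a_j$ has weight $j$, and $m_i=0$ unless $p\mid i$
\cite[Ch.~IV]{aec}.

Each $\xi\in k(u)$ is uniquely of the form $\sum_{i=0}^{p-1}u^i\xi_i^p$. We put
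$C(\xi)=\xi_{p-1}$; this is the Cartier operator. It satisfies
$C(\zeta^p\xi)=\zeta C(\xi)$, and
\begin{equation}\label{res}
\Res_v(\xi\pi_v^{-p}\,du)=C(\xi)(v)^p\qquad(\xi\in\OO_v).
\end{equation}

\begin{theorem}\label{crit}
Let $\Sigma\subset k$ be a set with at most $d-1$ elements. Assume:
\begin{itemize}
\item[(a)] $\ord_v(m_i)\ge i$ for all $v\in\Sigma$ and $i<p^2$;
\item[(b)] the only $f\in V$ satisfying
\begin{equation}\label{system}
C(m_pf)=0,\qquad \Res_v\bigl(m_{p^2}f\pi_v^{-p^2}du\bigr)=0
\quad\text{for all }v\in\Sigma
\end{equation}
is $f=0$.
\end{itemize}
Then $\Phi$ has height $d-1+\#\Sigma$.
\end{theorem}

\begin{proof}
Enlarge $\Sigma$ to a set $\Omega\subset k$ with $d-1$ elements. For
$v\in\Omega$, consider the formal curve $\gamma_v(\eps)=\partial_v(\eps/\pi_v)$.
Its tangent vector is evaluation at $v$, and these functionals form a basis of
$V^\vee$. Summing in $\Phi$, we obtain an isomorphism of formal schemes
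\[
\gamma:\operatorname{Spf}k[[\eps_v:v\in\Omega]]\longrightarrow\Phi,\qquad
\gamma=\sum_{v\in\Omega}\gamma_v(\eps_v).
\]

Put $e_v=p^2$ for $v\in\Sigma$ and $e_v=p$ for $v\in\Omega-\Sigma$. Let
$\lambda_v=[m_{e_v}\pi_v^{-e_v}]_v$. We claim that
\begin{equation}\label{pcurve}
[p]\gamma_v(\eps)=\lambda_v\eps^{e_v}+O(\eps^{e_v+1}).
\end{equation}
The left side is $\partial_v\bigl(\sum_i m_i\pi_v^{-i}\eps^i\bigr)$, so for
$v\notin\Sigma$ the claim is \eqref{lead}. For $v\in\Sigma$, the truncation
$z_0=\sum_{i<p^2}m_i\pi_v^{-i}\eps^i$ has coefficients in $\OO_v$ by (a), and so
$\partial_v(z_0)=0$. Subtracting $z_0$ in the group $\widehat E$ leaves
$m_{p^2}\pi_v^{-p^2}\eps^{p^2}+O(\eps^{p^2+1})$, and \eqref{lead} applies again.

Next we show that the $\lambda_v$ form a basis of $V^\vee$. Suppose they all
annihilate $f\in V$. The residue of $m_pf\pi_v^{-p}du$ at $v$ then vanishes for
$v\in\Omega-\Sigma$, and it vanishes for $v\in\Sigma$ by (a). By \eqref{res}, the
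polynomial $C(m_pf)$ vanishes at the $d-1$ points of $\Omega$. Since
$\deg(m_pf)\le pd-2$, this polynomial has degree at most $d-2$, so it is zero.
Thus $f$ satisfies \eqref{system}, and $f=0$ by (b).

Let $\mathfrak n$ be the maximal ideal of $k[[\eps_v:v\in\Omega]]$, and let
$I=(\eps_v^{e_v}:v\in\Omega)$. By \eqref{pcurve},
\[
[p]\circ\gamma\equiv\sum_{v\in\Omega}\lambda_v\eps_v^{e_v}
\pmod{\mathfrak nI}.
\]
The coordinates of $[p]\circ\gamma$ therefore lie in $I$ and span
$I/\mathfrak nI$. By Nakayama's lemma they generate $I$. So the kernel of $[p]$
has order $\prod_ve_v=p^{d-1+\#\Sigma}$.
\end{proof}

\section{Fibral rank bound II. Calculation of the height}\label{htsec}

We return to $E=\EE_t$, with the equations and the set $\Sigma$ of
\S\ref{redsec}. In each case $\#\Sigma=2n\le d-1$.

\begin{lemma}\label{odd}
For $p=3$ and $p=5$, the hypotheses of Theorem~\ref{crit} hold.
\end{lemma}

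\begin{proof}
The only non-zero coefficients in \eqref{m3} and \eqref{m5} are $a_{p-1}$ and
$a_{p+1}$. Both vanish to order exactly $p$ at each $v\in\Sigma$. By weights, the
$m_i$ with $i\le p^2$ vanish, except that they may involve the following
monomials:
\[
\begin{array}{llll}
p=3:& m_3:\ a_2,& & m_9:\ a_4^2,\ a_2^2a_4,\ a_2^4;\\[2pt]
p=5:& m_5:\ a_4,& m_{15}:\ a_4^2a_6,& m_{25}:\ a_6^4,\ a_4^3a_6^2,\ a_4^6.
\end{array}
\]
This proves (a). It also shows that there are universal constants
$\alpha,\beta\in\FF_p$ with
\begin{equation}\label{coeffs}
m_p=\alpha a_{p-1},\qquad
m_{p^2}\equiv\beta a_{p+1}^{p-1}\pmod{\pi_v^{p^2}}\quad(v\in\Sigma).
\end{equation}
We have $\alpha\ne0$, since some curves with equations of this shape are
ordinary. We have $\beta\ne0$, since the formal group of the elliptic curve with
$a_{p-1}=0$ and $a_{p+1}=1$ has height at most $2$.

Let $f\in V$ satisfy \eqref{system}, and write
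\[
\varphi=(u-1)^{p-2}f=\sum_{i=0}^{p-1}u^if_i^p,\qquad f_i\in k[u].
\]
For both primes $\deg\varphi\le pn+(p-1)/2$. Hence $\deg f_i\le n$ for all $i$,
and $\deg f_i<n$ for $i>(p-1)/2$.

We first use the residue conditions. We have
\[
a_{p+1}^{p-1}f=
\begin{cases}
(u-1)^3P^2Q^2(P+Q)^4\varphi&\text{if }p=3,\\
(u-1)^{-15}P^4Q^4(P+Q)^4(P-Q)^{12}\varphi&\text{if }p=5.
\end{cases}
\]
Modulo $\pi_v^{p^2}$, we may replace $P\pm Q$ here by $\pm Q$ if $g(v)=0$, and by
$P$ if $h(v)=0$. Since $P=ug^p$ and $Q=h^p$, we find from \eqref{coeffs} that
\[
m_{p^2}f\equiv
\begin{cases}
U^pu^{p-1}\varphi&\text{if }g(v)=0,\\
U^p\varphi&\text{if }h(v)=0
\end{cases}
\pmod{\pi_v^{p^2}}
\]
for some $U\in k(u)$ with $\ord_v(U)=p-1$. Now $C(u^{p-1}\varphi)=f_0$ and
$C(\varphi)=f_{p-1}$. By \eqref{res}, the residue conditions say that
$g\mid f_0$ and $h\mid f_{p-1}$. The degree bounds give
\[
f_0=c_0g\quad(c_0\in k),\qquad f_{p-1}=0.
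\]

If $p=3$, then $a_2f=(gh)^3u\varphi$, so the equation $C(m_3f)=0$ says that
$f_1=0$. Thus $\varphi=c_0^3g^3$. Since $\varphi(1)=0$ and $g(1)\ne0$, we get
$\varphi=0$.

If $p=5$, then
\[
(u-1)^5a_4f=-3(gh)^5\bigl(u^3g^{10}-2u^2g^5h^5+uh^{10}\bigr)\varphi,
\]
so the equation $C(m_5f)=0$ says that
\[
f_1g^2-2f_2gh+f_3h^2=0.
\]
Hence $g\mid f_3$, which forces $f_3=0$. Then $f_1g=2f_2h$, so $f_2=c_1g$ and
$f_1=2c_1h$ for some $c_1\in k$. As $g(1)=h(1)$, we obtain
\[
\varphi\equiv g(1)^5\bigl(c_0^5+2c_1^5u+c_1^5u^2\bigr)\pmod{(u-1)^5}.
\]
But $(u-1)^3$ divides $\varphi$, so $c_0=c_1=0$ and $\varphi=0$. This proves (b).
\end{proof}

\begin{lemma}\label{even}
For $p=2$, the hypotheses of Theorem~\ref{crit} hold.
\end{lemma}

\begin{proof}
In characteristic $2$, the group law in \cite[IV.1]{aec} gives
\[
[2](z)=a_1z^2+(a_1a_2+a_3)z^4+\cdots.
\]
Since $m_2=a_1=(u^2+u+1)G^2$, condition (a) holds.

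Let $f$ satisfy \eqref{system}, with $\deg f\le d-2=4n+1$. The equation
$C(a_1f)=0$ says that $a_1f$ is a square. Therefore
\[
f=(u^2+u+1)\varphi^2,\qquad\varphi\in k[u],\quad\deg\varphi\le2n-1.
\]
Fix $v\in\Sigma$. Then $Q(v)\ne0$, and $s(v)$ is a simple root of $S^2+S+1$.
Since $a_2=b+(u+1)a_1^2$, we have
\[
m_4\equiv a_1b+a_3=Q^6s^3(s+1)^2\pmod{\pi_v^4}.
\]
Expand $S^3(S+1)^2$ at $s(v)$ in the local parameter $S^2+S+1$. The pullback of
this parameter is $a_1/Q^2$, which has a double zero at $v$. We obtain
\[
m_4f\equiv\alpha Q^6f+\beta Q^4a_1f\pmod{\pi_v^4}
\]
with $\alpha\in k^\times$ and $\beta\in k$.

The residue condition at $v$ says that the coefficient of $\pi_v^3$ in this
expression vanishes. The second term is a square, so it contributes nothing. For
the first term, note that $Q^6f=(u^2+u+1)(Q^3\varphi)^2$ and that $u^2+u+1$ is
the sum of $\pi_v$ and a square. So the coefficient of $\pi_v^3$ in $Q^6f$ is the
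square of
\[
(Q^3\varphi)'(v)=Q(v)^2(Q\varphi)'(v).
\]

It follows that $(Q\varphi)'$ vanishes at the $2n$ points of $\Sigma$. Every
derivative in $k[u]$ is a square, and $\deg(Q\varphi)'\le4n-2$. Hence
$(Q\varphi)'=0$, which means that $Q\varphi$ is a square. As $Q$ is squarefree of
degree $2n>\deg\varphi$, we conclude that $\varphi=0$.
\end{proof}

\begin{theorem}\label{oneroot}
For every $t\in\PP^1(F)$, exactly one inverse root of $L(\EE_t,Z)$, counted with
multiplicity, has slope $1$. This inverse root is $q$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{odd} and~\ref{even} and Theorem~\ref{crit}, the formal Brauer
group has height $d-1+\#\Sigma$. Lemma~\ref{slopes} and \eqref{count} give the
first assertion. By Theorem~\ref{root} the analytic rank is odd, so $q$ is an
inverse root.
\end{proof}

\begin{remark}\label{limit}
The count leaves no room to spare. A formal group of height $d-1$ would leave
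$4n+1$ inverse roots of slope $1$, and each of the $2n$ points of $\Sigma$ removes
two of them. For $p=3$ and $p=5$, the fibers over $\Sigma$ have Kodaira types
$\mathrm{III}^*$ and $\mathrm{II}^*$. They arise from a supersingular elliptic
curve with an automorphism of order $p+1$. No such automorphism exists for
$p\ge7$, and we know of no substitute.
\end{remark}

\section{Generic and special ranks}\label{ranksec}

The points of infinite order come from the following theorem. The equality of
ranks is due to Qiu \cite[\S1.2]{qiu}, whose Gross--Zagier formula holds in every
positive characteristic. The finiteness then follows from the work of Tate,
Milne, and Kato--Trihan \cite{kt}.

\begin{theorem}\label{gz}
Let $E$ be an elliptic curve with non-constant $j$-invariant over a global
function field $K$. If $E$ has analytic rank $1$, then $E(K)$ has rank $1$ and
the Tate--Shafarevich group of $E$ is finite.
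\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in \S\ref{redsec} that each $\EE_t$ is an elliptic curve with
$j(\EE_t)\notin\kappa$. Its analytic rank is $1$ by Theorem~\ref{oneroot}, so
Theorem~\ref{gz} gives the assertions about the fibers.

Since $w(T)^p=T^{p^3}+r^{p^2}+u^p$, formula \eqref{sdef} shows that $s(T)$ is a
non-constant fractional linear function of $T^{p^3}$ over $F$. As $j(A)$ is a
non-constant function of $S$, the curve $\EE_\eta$ is non-isotrivial.

Moreover, $F(T)$ is purely inseparable over $F(s(T))$. Such an extension does not
change the rank, because multiplication by $p$ factors through Frobenius.
Therefore
\[
\rank\EE_\eta(F(T))=\rank E_S(F(S))=\rank A(F'(S))-\rank A(F(S)).
\]
Both $F(S)=\kappa(S)(u)$ and $F'(S)=\kappa(S)(\theta)$ are rational function
fields over $\kappa(S)$. Every map from a projective line to an elliptic curve is
constant, so both groups on the right equal $A(\kappa(S))$. The generic rank is
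thus $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nojump}]
We have $L(\EE'_t,Z)=L(\EE_t,-Z)$. By Theorem~\ref{oneroot}, its only inverse
root of slope $1$ is $-q$. So $\EE'_t$ has analytic rank $0$, and $\EE'_t(F)$ is
finite. The torsion subgroups of elliptic curves over $F$ with non-constant
$j$-invariant have bounded order \cite{levin}. Hence a single integer $m\ge1$
kills every $\EE'_t(F)$, and $\EE'(F)$ lies in the closure of $\EE'_\eta[m]$,
which is a curve.
\end{proof}

\end{document}
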